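# Nonlinear thermal magnetization noise in thin films: two-magnon spectrum and the noise floor of GMR heads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization noise of a non-uniform film is calculated from the full stochastic Landau–Lifshitz–Gilbert equation, with proven error bounds. Near a stable, non-resonant state the spectrum is the linear spin-wave spectrum plus an explicit two-magnon term. In reduced units the relative error is $O(T/\alpha)$, uniformly in frequency, where $\alpha$ is the damping. The additional term has a zero-frequency peak of height proportional to $T^2/\alpha$, fed also by modes of zero linear weight. A lower bound on the noise is derived for every film, temperature and damping. When the mean signal has a nonzero temperature coefficient, the least zero-frequency noise scales as $T^{3/2}$ and is reached at $\alpha\propto T^{1/2}$. A two-cell film is worked out in closed form.

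## I. Introduction

Thermal motion of the free layer limits the signal-to-noise ratio of small magnetoresistive heads [1]. Safonov and Bertram [2] wrote this noise as a sum over independent standing spin waves, each weighted by its net moment. Other treatments include the correlations that damping produces between modes and extend to large meshes [3–5]. All of them linearize the dynamics. They give a noise proportional to $T$ and, at low frequency, to $\alpha$.

Nonlinearity is known to add slow fluctuations. A single asymmetric oscillator has a zero-frequency peak [6], and a single-domain particle has an intrawell relaxation band [7]. Stankiewicz [8] used one-dimensional oscillator models to attribute low-frequency reader noise to asymmetric modes. The mechanism, slow relaxation of mode populations, also underlies Akhiezer damping [9] and the longitudinal two-magnon noise of uniform magnets [10]. Nonlinear spectra of spin chains have been simulated [11]. We know of no formula for this noise in a general non-uniform film, and of no error bound for the linearization.

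Here we obtain both, in Eqs. (23) and (26). We also prove an unconditional lower bound, Eq. (6), and use it to find the least noise attainable by any choice of damping, Eq. (31). A two-cell example shows that the mode which drops out in [2] does produce noise.

## II. Calculation scheme

We divide a film of volume $V$ into $N$ equal cells with unit magnetization vectors $\mathbf m_j$. The energy $\mathcal E$ is any smooth function of these vectors, which covers all the terms considered in [2]. We put

$$U=\frac{\gamma N}{M_sV}\,\mathcal E,\qquad \epsilon=\frac{\gamma N}{M_sV}\,k_BT. \tag{1}$$

Both are frequencies, and we measure them in a fixed unit. The dynamics is Brown's equation [12], in the Stratonovich sense:

$$\dot{\mathbf m}_j=\mathbf m_j\times(\nabla_jU-\mathbf h_j)+\alpha\,\mathbf m_j\times\dot{\mathbf m}_j . \tag{2}$$

The components of the $\mathbf h_j$ are independent white noises with correlation $2\alpha\epsilon\,\delta(t)$.

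Let $\nabla$ and $\Delta$ be the gradient and Laplacian on the product of the $N$ spheres. Let $J$ rotate tangent vectors by $\mathbf e_j\mapsto\mathbf m_j\times\mathbf e_j$, so that $J^T=-J$ and $J^2=-1$. With $\sigma=1/(1+\alpha^2)$ and $\lambda=\alpha\sigma$, the generator of (2) is

$$L=\sigma\mathcal A+\lambda\mathcal D,\qquad \mathcal Ag=(J\nabla U)\cdot\nabla g,\qquad \mathcal Dg=\epsilon\Delta g-\nabla U\cdot\nabla g. \tag{3}$$

Brackets denote the average with weight $e^{-U/\epsilon}$. The identities $\langle\nabla U\cdot X\rangle=\epsilon\langle\operatorname{div}X\rangle$ and $\operatorname{div}J\nabla g=0$ give $\langle\mathcal Ag\rangle=0$ and

$$-\langle g^*L\Psi\rangle=\sigma\epsilon\,\langle\nabla g^*\cdot(\alpha+J)\nabla\Psi\rangle . \tag{4}$$

The signal is a smooth real function $f$ of the magnetization. Since $L$ is elliptic on a compact manifold, the equation $(i\omega-L)\Psi=f-\langle f\rangle$ has a unique smooth solution of zero mean. By (4), the stationary noise spectrum is

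$$S(\omega)=\int_{-\infty}^{\infty}\operatorname{Cov}[f(t),f(0)]\,e^{-i\omega t}dt=2\operatorname{Re}\langle\Psi^*f\rangle=2\lambda\|\Psi\|^2, \tag{5}$$

where $\|g\|^2=\epsilon\langle|\nabla g|^2\rangle$.

*An exact lower bound.* Take $\omega=0$ and set $Y=\sigma(\alpha+J)\nabla\Psi$. Then (4) and (5) read

$$\epsilon\langle\nabla g\cdot Y\rangle=\operatorname{Cov}(f,g),\qquad S(0)=2\alpha\epsilon\langle|Y|^2\rangle .$$

The field $J\nabla U$ is orthogonal in the mean to every gradient, because $\langle\mathcal Ag\rangle=0$. Hence

$$\langle J\nabla U\cdot Y\rangle=\sigma\langle\nabla U\cdot\nabla\Psi\rangle=\frac{\langle\nabla U\cdot Y\rangle}{\alpha}=\frac{\operatorname{Cov}(f,U)}{\alpha\epsilon}.$$

We thus know the projections of $Y$ on the two orthogonal fields $\nabla f$ and $J\nabla U$. Bessel's inequality gives

$$\boxed{\,S(0)\ \ge\ \frac{2\alpha}{\epsilon}\,\frac{(\operatorname{Var}f)^2}{\langle|\nabla f|^2\rangle}+\frac{2}{\alpha\epsilon}\,\frac{\operatorname{Cov}(f,U)^2}{\langle|\nabla U|^2\rangle}\,} \tag{6}$$

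for all $N$, all $\epsilon,\alpha>0$, and all non-constant $U$ and $f$. The first term alone is of fluctuation–response type [13], and the second is of the type obtained from conserved quantities [14]. Here they add.

*Normal modes.* For the rest of this section we assume:

- The film has one stable state $\mathbf m^0$. That is, the Hessian $K$ of $U$ is positive definite at the critical point $\mathbf m^0$, and the Hessian at every other critical point has a negative eigenvalue.
- The signal is sensitive there: $\nabla f(\mathbf m^0)\ne0$.
- $\alpha\le1$, and $\epsilon$ is below a threshold independent of $\alpha$ and $\omega$.

Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $\epsilon$, $\alpha$ and $\omega$.

In right-handed local frames with third axis along $\mathbf m_j^0$, we use the full Holstein–Primakoff transformation [15] and then the linear canonical transformation of [2]:

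$$m_j^{1}-im_j^{2}=a_j\sqrt{2-|a_j|^2},\qquad m_j^3=1-|a_j|^2,\qquad a_j=\sum_{k=1}^N(u_{jk}c_k+v_{jk}^*c_k^*). \tag{7}$$

Mode indices run over $\pm1,\dots,\pm N$ unless restricted, with $c_{-k}=c_k^*$ and $\omega_{-k}=-\omega_k$. We expand with symmetric coefficients:

$$U=U_0+\sum_{k>0}\omega_k|c_k|^2+\tfrac16\sum\Phi_{kls}c_kc_lc_s+\dots,\qquad f=f_0+\sum w_kc_k+\tfrac12\sum f_{kl}c_kc_l+\dots \tag{8}$$

The undamped motion is $\dot c_s=-i\,\mathrm{sgn}(s)\,\partial U/\partial c_{-s}$. The linear part of $\mathcal Dc_k$ contains $c_k$ with coefficient $-\omega_k|\nabla c_k|^2$, for $k>0$. The relaxation rates are therefore

$$\eta_{\pm k}=\lambda\beta_k,\qquad \beta_k=\omega_k|\nabla c_k|^2=\omega_k\sum_j(|u_{jk}|^2+|v_{jk}|^2). \tag{9}$$

We further assume that there is no resonance up to some order $n\ge3$:

$$\delta_n=\min\Big\{\Big|\sum_{k>0}\nu_k\omega_k\Big|:\ \nu\in\mathbb Z^N,\ 0<\sum|\nu_k|\le n\Big\}>0. \tag{10}$$

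Birkhoff's theorem [16] then provides a smooth local canonical change $c=b+O(|b|^2)$ such that $U=U_0+Z+O(|b|^{n+1})$. Here $Z=\sum_{k>0}\omega_k|b_k|^2+\dots$ is a polynomial in the $|b_k|^2$. In particular, no cubic term remains.

Write $c_s=b_s+\frac12\sum P^s_{kl}b_kb_l+\dots$, and use $\dot b_k=-i\omega_kb_k+O(|b|^3)$ in the undamped equation. The quadratic terms give $(\omega_k+\omega_l-\omega_s)P^s_{kl}=\mathrm{sgn}(s)\Phi_{-s,k,l}$. Thus $f=f_0+\sum w_kb_k+\frac12\sum\Gamma_{kl}b_kb_l+\dots$, with

$$\Gamma_{kl}=f_{kl}+\sum_s\frac{\mathrm{sgn}(s)\,w_s\,\Phi_{-s,k,l}}{\omega_k+\omega_l-\omega_s}. \tag{11}$$

The coefficients $\Gamma_{k,-k}$ have a direct meaning. Replace $U$ by $U-hf$. The minimum moves by $O(h)$. Since $U$ has no cubic term in $b$, the quadratic form at the new minimum changes by $-\frac h2\sum\Gamma_{kl}b_kb_l+O(h^2)$. The frequencies are distinct, so first-order perturbation theory gives

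$$\xi_k\equiv\frac{\Gamma_{k,-k}}{\omega_k}=-\frac{\partial\ln\omega_k}{\partial h}\qquad(k>0). \tag{12}$$

*Error of a trial solution.* We need the low-temperature Poincaré inequality

$$\operatorname{Var}g\le C\|g\|^2. \tag{13}$$

It is standard for Morse functions [17], and the following proof covers our assumption. It suffices to treat real $g$.

Every point other than $\mathbf m^0$ has a coordinate patch on which $\partial_1^2U\le-1/C$. At a critical point this is the assumption, and at a regular point one takes a suitable function of $U$ as first coordinate. For $g$ supported in such a patch, integration by parts gives

$$\int(\partial_1g)^2e^{-U/\epsilon}=\int\Big[\Big(\partial_1g-\frac{g\,\partial_1U}{\epsilon}\Big)^2-\frac{g^2\partial_1^2U}{\epsilon}\Big]e^{-U/\epsilon}\ge\frac1{C\epsilon}\int g^2e^{-U/\epsilon}.$$

On a small coordinate ball about $\mathbf m^0$, $U$ is uniformly convex. The Brascamp–Lieb inequality [18] then gives $\int(g-g_0)^2e^{-U/\epsilon}\le C\epsilon\int|\nabla g|^2e^{-U/\epsilon}$ on that ball, for some constant $g_0$.

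Take a finite partition $\sum\phi_i^2=1$ subordinate to the ball and the patches. Apply the patch estimate to $\phi_i(g-g_0)$ and sum. The result is $\langle(g-g_0)^2\rangle\le C\|g\|^2+C\epsilon\langle(g-g_0)^2\rangle$, which proves (13) for small $\epsilon$.

Now let $\psi$ be any smooth trial function, with residual $r=f-(i\omega-L)\psi$. Let $e$ be $\Psi-\psi$ minus its mean. By (4), $\lambda\|e\|^2=\operatorname{Re}\langle e^*r\rangle$, and (13) yields

$$\|\Psi-\psi\|\le\frac C\alpha\,(\operatorname{Var}r)^{1/2}. \tag{14}$$

*Construction of the trial solution.* Put $b=\sqrt\epsilon\,\zeta$. Canonical changes preserve volume, so in the real coordinates of $\zeta$

$$\mathcal D=e^{U/\epsilon}\,\nabla_\zeta\cdot e^{-U/\epsilon}D(\sqrt\epsilon\,\zeta)\nabla_\zeta ,$$

where $D$ is the inverse metric, a smooth positive matrix. Taylor expansion gives

$$L=\sum_{i=0}^{n-2}\epsilon^{i/2}L_i+\epsilon^{(n-1)/2}R,\qquad f=\text{const}+\sum_{j=1}^{n-1}\epsilon^{j/2}F_j+O(\epsilon^{n/2}|\zeta|^n). \tag{15}$$

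The terms have the following properties.

- $L_i=\sigma\mathcal A_i+\lambda\mathcal D_i$ raises the degree of a polynomial by at most $i$ and multiplies its parity by $(-1)^i$.
- $\mathcal A_i$ is the Poisson bracket with the part of $Z$ of degree $i+2$. It annihilates all functions of the $|\zeta_k|^2$, and $\mathcal A_1=0$.
- $R$ is a second-order operator whose coefficients are bounded by a fixed polynomial in $|\zeta|$.
- $L_0$ generates the linearized dynamics. Its stationary average $\langle\cdot\rangle_0$ is Gaussian, with $\langle\zeta_k\zeta_l^*\rangle_0=\delta_{kl}/|\omega_k|$.
- $F_j$ is the Taylor term of degree $j$ minus its Gaussian mean.

We treat polynomials modulo constants, represent them with zero Gaussian mean, and use the norm $\|q\|_0^2=\langle\nabla_\zeta q^*\cdot D(0)\nabla_\zeta q\rangle_0$. Only bounded degrees occur, so all norms are equivalent.

Let $G=(i\omega-L_0)^{-1}$ on polynomials of degree below $n$. Equation (4) for $L_0$ gives $\|G\|\le C/\alpha$. Since $L_0$ is uniformly bounded on this space and $F_1\neq0$,

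$$\|G\|\le\frac{C}{\alpha(1+|\omega|)},\qquad \|GF_1\|_0\ge\frac{1}{C(1+|\omega|)}. \tag{16}$$

Define

$$\psi_j=G\Big(F_j+\sum_{i=1}^{j-1}L_i\psi_{j-i}\Big),\qquad p=\sum_{j=1}^{n-1}\epsilon^{j/2}\psi_j,\qquad P=\sum_{j=1}^{n-1}\epsilon^{j/2}\|\psi_j\|_0 . \tag{17}$$

Each $\psi_j$ has degree at most $j$ and parity $(-1)^j$.

Let $\phi$ be a fixed cutoff, equal to 1 near $\mathbf m^0$ and supported in a small neighborhood of it. With the constant of (15), put $\rho=f-\text{const}-\phi\sum\epsilon^{j/2}F_j$. Our trial function is $\psi=\phi p+\rho/(1+i\omega)$. By (17) its residual is, up to a constant,

$$r=\phi\Big[{\sum}'\epsilon^{(i+j)/2}L_i\psi_j+\epsilon^{(n-1)/2}Rp\Big]+\frac{(1+L)\rho}{1+i\omega}+r_{\rm out}.$$

The primed sum runs over $1\le i\le n-2$ and $j\le n-1$ with $i+j\ge n$. The term $r_{\rm out}$ vanishes near $\mathbf m^0$ and is bounded by $C\epsilon^{-C}P$.

The region outside a fixed neighborhood of $\mathbf m^0$ has weight at most $Ce^{-1/(C\epsilon)}$, so $r_{\rm out}$ is negligible. On the support of $\phi$, the equilibrium density of $\zeta$ differs from the Gaussian one by at most $C\epsilon(1+|\zeta|^4)e^{-|\zeta|^2/C}$, because $U$ has no cubic term. Hence $\|\rho\|$ and the root mean square of $(1+L)\rho$ are $O(\epsilon^{n/2})$. By (16), $\epsilon^{n/2}/(1+|\omega|)\le C\epsilon^{(n-1)/2}P$. Equation (14) now gives

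$$\|\Psi-\phi p\|\le\frac C\alpha\Big[\epsilon^{(n-1)/2}P+{\sum}'\epsilon^{(i+j)/2}\|L_i\psi_j\|_0\Big]. \tag{18}$$

Expanding $D(\sqrt\epsilon\,\zeta)$ to first order, we also have

$$\|\phi p\|^2=\|p\|_0^2+\sqrt\epsilon\,\mathcal B(p,p)+O(\epsilon\|p\|_0^2), \tag{19}$$

where the fixed Hermitian form $\mathcal B$ couples only polynomials of opposite parity.

The leading term is the linear theory. The linearized equation is $(\alpha+J)\,\delta\dot{\mathbf m}+K\,\delta\mathbf m=\mathbf h$, so (5) applied to $L_0$ gives

$$S_1(\omega)\equiv2\lambda\epsilon\|\psi_1\|_0^2=2\alpha\epsilon\,\big|[K+i\omega(\alpha-J)]^{-1}\nabla f\big|^2\ \ge\ \frac{\alpha\epsilon}{C(1+\omega^2)}, \tag{20}$$

with $J$ and $\nabla f$ taken at $\mathbf m^0$.

*The spectrum at all frequencies.* Take $n=3$ and $\alpha\ge\epsilon$. Then $\psi_2=GF_2+\lambda G\mathcal D_1\psi_1$, and (16) gives

$$\|\psi_2-GF_2\|_0\le C\|\psi_1\|_0,\qquad \|GF_2\|_0+\|\psi_2\|_0\le\frac C\alpha\|\psi_1\|_0 .$$

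The primed sum has the single term $\epsilon^{3/2}\lambda\|\mathcal D_1\psi_2\|_0\le C\epsilon P$. Therefore $\|\Psi-\phi p\|\le C(\epsilon/\alpha)P$.

By parity, $\|p\|_0^2=\epsilon\|\psi_1\|_0^2+\epsilon^2\|\psi_2\|_0^2\asymp P^2$. The middle term of (19) is at most $C\epsilon^2\|\psi_1\|_0\|\psi_2\|_0\le C(\epsilon/\alpha)\,\epsilon\|\psi_1\|_0^2$. Replacing $\psi_2$ by $GF_2$ causes an error with the same bound. Thus

$$S=\big[S_1+2\lambda\epsilon^2\|GF_2\|_0^2\big]\,[1+O(\epsilon/\alpha)]. \tag{21}$$

The second term is the spectrum of $\epsilon F_2$ under the linearized dynamics. The drift matrix of that dynamics has diagonal entries $-i\sigma\omega_k-\eta_k$ and off-diagonal entries $O(\alpha)$. The $\omega_k$ are distinct. For $\alpha$ below a fixed $\alpha_0$, the eigenvalues are therefore $-i\omega_k-\eta_k+O(\alpha^2)$, and the eigenvectors change by $O(\alpha)$. Hence, for $t\ge0$,

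$$\langle\zeta_k(t)\zeta_l^*(0)\rangle_0=\frac{\delta_{kl}}{|\omega_k|}\,e^{-(i\omega_k+\eta_k)t}+O(\alpha e^{-\alpha t/C}).$$

Wick's theorem and a Fourier transform give $2\lambda\epsilon^2\|GF_2\|_0^2=S_2+O(\epsilon^2)$, where

$$S_2(\omega)=\epsilon^2\sum_{k,l}\frac{|\Gamma_{kl}|^2}{|\omega_k\omega_l|}\,\frac{\eta_k+\eta_l}{(\omega-\omega_k-\omega_l)^2+(\eta_k+\eta_l)^2}. \tag{22}$$

If $|\omega|$ is large or $\alpha\ge\alpha_0$, both expressions are separately $O(\epsilon^2/(1+\omega^2))$. In every case their difference is at most $C(\epsilon/\alpha)S_1$, by (20). We have proved that, **if $\delta_3>0$, then for all real $\omega$ and all $\epsilon\le\alpha\le1$,**

$$\boxed{\,|S-S_1-S_2|\le C\,\frac{\epsilon}{\alpha}\,(S_1+S_2).\,} \tag{23}$$

*Low frequencies at weaker damping.* Now let $n$ be general and $|\omega|\le\delta_n/4$. Suppose that not all $\xi_k$ vanish, and put $\kappa=1/(\alpha+|\omega|)$.

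Let $\Pi$ average a polynomial over the phases of all modes. It is an orthogonal projection in the Gaussian mean square. On its range $\Pi\mathcal D_0$ is self-adjoint and negative definite, so $G_d=(i\omega-\lambda\Pi\mathcal D_0)^{-1}$ has norm at most $C\kappa$. On the monomials that $\Pi$ removes, $i\omega-\sigma\mathcal A_0$ has eigenvalues of modulus at least $\delta_n/4$.

For $g=Gq$ we have $(i\omega-\sigma\mathcal A_0)g=q+\lambda\mathcal D_0g$. The right side is $O(\|q\|_0)$ by (16), so $(1-\Pi)g=O(\|q\|_0)$. Applying $\Pi$ to the same equation gives $\Pi g=G_d\Pi q+\lambda G_d\Pi\mathcal D_0(1-\Pi)g$. Since $\lambda\kappa\le1$,

$$Gq=G_d\Pi q+O(\|q\|_0). \tag{24}$$

As $\mathcal A_i\Pi=0$, it follows that $\|L_iGq\|_0\le C\|q\|_0$. Induction in (17) then shows that $\|\psi_j\|_0\le C\kappa$ and $\|L_i\psi_j\|_0\le C$ for all $i,j$ that occur.

Because $\Pi F_1=0$, we have $\|\psi_1\|_0\asymp1$. Equation (24) also gives $\psi_2=\psi_c+O(1)$, with $\psi_c=G_d\Pi F_2$. By (9), the functions $|\zeta_k|^2-1/\omega_k$, $k>0$, are orthogonal eigenfunctions of $\Pi\mathcal D_0$ with eigenvalues $-2\beta_k$. Therefore $\|\psi_c\|_0\asymp\kappa$, and

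$$S_c(\omega)\equiv2\lambda\epsilon^2\|\psi_c\|_0^2=\epsilon^2\sum_{k>0}\xi_k^2\,\frac{4\eta_k}{\omega^2+4\eta_k^2}. \tag{25}$$

This is the part of (22) with $l=-k$.

Put $Q=\|\sqrt\epsilon\,\psi_1+\epsilon\psi_c\|_0\asymp\sqrt\epsilon+\epsilon\kappa$. By parity, $2\lambda Q^2=S_1+S_c$. The remaining part of $p$ is $O(\epsilon+\epsilon^{3/2}\kappa)=O(\sqrt\epsilon\,Q)$, and $P\le CQ$. The primed sum in (18) is $O(\epsilon^{n/2})=O(\epsilon^{(n-1)/2}Q)$.

Equations (18) and (19) now show that, **if $\delta_n>0$ and some $\xi_k\ne0$, then for $|\omega|\le\delta_n/4$ and $\epsilon^{(n-1)/2}\le\alpha\le1$,**

$$\boxed{\,|S-S_1-S_c|\le C\Big(\sqrt\epsilon+\frac{\epsilon^{(n-1)/2}}{\alpha}\Big)(S_1+S_c).\,} \tag{26}$$

For rationally independent frequencies, this covers damping as small as any fixed power of the temperature.

## III. Application to a magnetoresistive head

The head voltage is proportional to $f=m_y=N^{-1}\sum_jm_j^y$, so its spectrum is a constant times $S(\omega)$. In our notation, the result of [2] is

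$$\frac{\gamma k_BT}{M_sV}\sum_k\frac{\eta_k}{|\omega_k|}\,\frac{2N|w_k|^2}{(\omega-\omega_k)^2+\eta_k^2}. \tag{27}$$

This is the form that the linear spectrum takes when the damping does not couple the modes. The proofs of (23) and (26) used only that $D$ is smooth and positive. They therefore hold for any smooth positive damping tensor, with $\beta_k=\omega_k\nabla c_k^*\cdot D\nabla c_k$ and with $S_1$ the corresponding linear spectrum. This includes the damping model of [2].

A uniform field $H_y$ corresponds to $h=\gamma NH_y$ in (12). The central peak (25) becomes

$$S_c(\omega)=\Big(\frac{k_BT}{M_sV}\Big)^2\sum_{k>0}\Big(\frac{\partial\ln\omega_k}{\partial H_y}\Big)^2\frac{4\eta_k}{\omega^2+4\eta_k^2}. \tag{28}$$

It can be evaluated from the output of a linear eigenmode calculation at neighboring fields. The linear weights $w_k$ are not factors in this sum, so even modes and short waves contribute too. The peak vanishes if a symmetry of the head makes all frequencies even in $H_y$.

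Equations (20) and (22) give $S_2/S_1\le C\epsilon/\alpha^2$. If some $\xi_k\ne0$, then $S_c(0)/S_1(0)\asymp\epsilon/\alpha^2$. In the range of (23), the linear theory of such a head is thus uniformly accurate if and only if $\epsilon\ll\alpha^2$. Small fluctuation angles, $\epsilon\ll1$, do not suffice.

The bound (6) can be written in terms of static quantities. Let $\chi=\partial\langle m_y\rangle/\partial H_y$ and $\mu=N^{-1}\sum_j\langle1-(m_j^y)^2\rangle\le1$. We have

$$\operatorname{Var}f=\frac{\epsilon\chi}{\gamma N},\qquad \langle|\nabla f|^2\rangle=\frac\mu N,\qquad \operatorname{Cov}(f,U)=\epsilon\,T\partial_T\langle m_y\rangle,\qquad \langle|\nabla U|^2\rangle=\epsilon\langle\Delta U\rangle .$$

Hence, for any film at any temperature,

$$S(0)\ \ge\ \frac{2\alpha k_BT\chi^2}{\gamma M_sV\mu}+\frac{2\,(T\partial_T\langle m_y\rangle)^2}{\alpha\langle\Delta U\rangle}\ \ge\ 4\chi\,\big|T\partial_T\langle m_y\rangle\big|\sqrt{\frac{k_BT}{\gamma M_sV\mu\langle\Delta U\rangle}}. \tag{29}$$

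The last expression does not contain $\alpha$. A head whose mean output depends on temperature has a noise floor that no choice of Gilbert damping removes.

At low temperature the best attainable noise can be found exactly. Assume one stable state with $\nabla f\neq0$, $\delta_3>0$ and $\sum_{k>0}\xi_k\ne0$. Define

$$A_1=2|K^{-1}\nabla f|^2,\qquad A_2=\sum_{k>0}\frac{\xi_k^2}{\beta_k}.$$

For $\alpha\asymp\sqrt\epsilon$, Eq. (26) with $n=3$ gives

$$S(0)=\Big(A_1\alpha\epsilon+A_2\frac{\epsilon^2}{\alpha}\Big)[1+O(\sqrt\epsilon)]. \tag{30}$$

Gaussian averaging in the variables $\zeta$ gives $\operatorname{Var}f\asymp\epsilon$ and $\operatorname{Cov}(f,U)=\epsilon^2\sum_{k>0}\xi_k+O(\epsilon^{5/2})$. By (6), $S(0)\ge(\alpha\epsilon+\epsilon^2/\alpha)/C$ for every $\alpha>0$. Any damping that gives a noise of order $\epsilon^{3/2}$ or less must therefore satisfy $\alpha\asymp\sqrt\epsilon$, where (30) applies. Minimizing (30), we obtain

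$$\boxed{\,\inf_{\alpha>0}S(0)=2\sqrt{A_1A_2}\;\epsilon^{3/2}\,[1+O(\sqrt\epsilon)],\qquad \alpha_*=\sqrt{\epsilon A_2/A_1}.\,} \tag{31}$$

Every minimizing damping equals $\alpha_*[1+O(\epsilon^{1/4})]$. Linear theory predicts instead that $S(0)\to0$ as $\alpha\to0$.

The assumption of a single stable state can be dropped for records of finite length. Suppose $\mathbf m^0$ is only a nondegenerate local minimum. By the Morse lemma, $U-U_0$ agrees near $\mathbf m^0$ with $\sum_j(1-\mathbf m_j\cdot\mathbf m_j^0)$ composed with a diffeomorphism of the configuration space. This modified energy has one stable state and the same $S_1$ and $S_2$.

The stationary process of the modified energy solves the true equation until it leaves the neighborhood. Apply Itô's formula and Doob's inequality to a smooth function that is 0 near $\mathbf m^0$ and 1 outside the neighborhood. This bounds the probability of leaving before time $t$ by $C(1+t)e^{-1/(C\epsilon)}$. Equations (23) and (26) thus describe a metastable state over exponentially long records.

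Two restrictions remain. The constants in (23), (26) and (31) depend on the film, including $N$ and $\delta_n$, and we have not evaluated them. Also, we do not treat the resonance line shapes for $\alpha<\epsilon$, where nonlinear frequency shifts matter [19]. The bounds (6) and (29) are free of both restrictions.

## IV. Example: two-cell film

Take two exchange-coupled cells in the $yz$ plane, with hard-axis field $H_\perp>0$, coupling field $H_E>0$ and bias field $H\mathbf n$, where $H>0$ and $\mathbf n=(0,\sin\theta,\cos\theta)$:

$$U/\gamma=\sum_{j=1}^2\Big[\tfrac12H_\perp(m_j^x)^2-H\,\mathbf n\cdot\mathbf m_j\Big]-H_E\,\mathbf m_1\cdot\mathbf m_2,\qquad 0<\theta<\pi/2. \tag{32}$$

We first check that there is one stable state. Let $\mathbf t$ be an in-plane unit vector normal to $\mathbf n$. Let $q^x,q^t,q^n\in\mathbb R^2$ list the components of the two magnetizations along $\hat{\mathbf x},\mathbf t,\mathbf n$. At a critical point with Lagrange multipliers $\Lambda_j$,

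$$(M+H_\perp)q^x=0,\qquad Mq^t=0,\qquad Mq^n=H\binom11,\qquad M=\begin{pmatrix}\Lambda_1&-H_E\\-H_E&\Lambda_2\end{pmatrix}.$$

The Hessian of $U/\gamma$ on tangent vectors is $\sum M_{jl}\,\mathbf e_j\cdot\mathbf e_l+H_\perp\sum(e_j^x)^2$. Suppose it is non-negative.

An in-plane variation of one cell gives $\Lambda_j\ge0$. A nonzero $q^t$ would then have two entries of the same sign, contradicting $0=q^t\cdot Mq^n=H(q_1^t+q_2^t)$. So $q^t=0$. Then $\mathbf t$ is tangent in both cells, which gives $M\ge0$, $q^x=0$ and $q^n_j=\pm1$. The choice $q^n=(-1,-1)$ violates $M\ge0$, and opposite signs violate $\Lambda_j\ge0$. Only $\mathbf m_1=\mathbf m_2=\mathbf n$ remains.

The coherent mode has stiffness $H_1=H$ and the fanning mode has stiffness $H_2=H+2H_E$. For both,

$$\omega_k=\gamma\sqrt{H_k(H_k+H_\perp)},\qquad \beta_k=\gamma\big(H_k+\tfrac12H_\perp\big),\qquad \frac{\partial\ln\omega_k}{\partial H_y}=\frac{(H_k+\frac12H_\perp)\sin\theta}{H_k(H_k+H_\perp)}. \tag{33}$$

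The condition $\delta_3>0$ reduces to $\omega_2\ne2\omega_1$, and the two $\xi_k$ have the same sign. All the assumptions of (31) then hold. With $H_T=k_BT/M_sV$, Eq. (30) reads

$$S(0)\simeq\frac{H_T}{\gamma}\left[\frac{2\alpha\cos^2\theta}{H^2}+\frac{H_T\sin^2\theta}{\alpha}\sum_{k=1}^2\frac{H_k+\frac12H_\perp}{H_k^2(H_k+H_\perp)^2}\right]. \tag{34}$$

The fanning mode has $w_2=0$, as found in [2]. It nevertheless supplies the term $k=2$ of (34), which approaches the coherent term when $H_E\ll H$. Beyond linear order, the two-cell film does not reduce to a single mode.

For a single cell only the term $k=1$ is present. At low temperature $\chi\to\cos^2\theta/H$, $\mu\to\cos^2\theta$, $\langle\Delta U\rangle\to2\beta_1$ and $T\partial_T\langle m_y\rangle\simeq\epsilon\xi_1$. The two terms of (29) then coincide with the two terms of (34). The bound (6) is thus asymptotically attained, and neither of its constants can be increased.

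For $H_k\ll H_\perp$, the optimal damping of the two-cell film is

$$\alpha_*\simeq\frac{\tan\theta}{2}\sqrt{\frac{H_T}{H_\perp}\Big(1+\frac{H^2}{H_2^2}\Big)}. \tag{35}$$

To indicate the scale, take $M_s=800$ emu/cm³, $H_\perp=4\pi M_s$, $T=300$ K and $\theta=45^\circ$. This leading-order formula gives $\alpha_*\approx0.003$–$0.004$ for the $4\times180\times250$ nm³ film of [2]. For a $4\times30\times30$ nm³ film it gives $\alpha_*\approx0.02$–$0.03$, comparable to the damping of metallic free layers.
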